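\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Order}{\mathrm{ORDER}}
\newcommand{\Avoid}{\mathrm{AVOID}}

\begin{document}

\title{Element orders in permutation groups and the quotient group thesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the exponential time hypothesis, the quotient group thesis of Kantor and Luks is shown to fail for two problems about element orders and centralizers. It is also shown, unconditionally, that the exponent of a permutation group can be computed in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to exhibit problems which are easy for permutation groups and hard for their quotients. One asks whether a given coset contains an element of order greater than $150$. The other asks whether a given conjugacy class has a member which commutes with neither of two given elements. Both can be solved in polynomial time in a permutation group. If the exponential time hypothesis holds, then neither can be solved in polynomial time in a quotient $G/K$ of a permutation group, even for soluble $G$ (see Theorem~\ref{thm::quotient}).

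Neumann \cite{Neumann} observed that the least faithful degree of $G/K$ may be exponential in the degree of $G$. In spite of this, Kantor and Luks \cite{KL} extended the known polynomial time algorithms for permutation groups to quotient groups. They proposed the \emph{quotient group thesis}: a problem about $G/K$ which has a polynomial time solution when $K=1$ has one in general. Read literally, the thesis has cheap exceptions, since one may confine a hard problem to extraspecial groups, whose faithful permutation representations are so large that all the elements can be listed. Our problems are posed for all finite groups, with no such restriction, and we know of no earlier counterexample of this kind. The result is conditional. Some hypothesis is unavoidable, as both problems lie in NP, but we have not been able to manage with $\mathrm P\ne \mathrm{NP}$ alone.

For element orders in a subgroup, rather than a coset, we prove more on the positive side. The exponent of a permutation group, and an element of any prescribed prime power order, can be found in deterministic polynomial time (see Theorem~\ref{thm::exponent}). The closest earlier results known to us are those of Kantor \cite{Kantor}, who finds elements of prime order, and of Muzychuk and Ponomarenko \cite{MP}, who find the regular cyclic subgroups. Both use the classification of the finite simple groups, which is not needed here. A general account of algorithms for permutation groups may be found in \cite{Seress}.

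The argument has two parts. In a permutation group, the failure of an equation is witnessed by a single point, and this gives the algorithms. For the exponent we also need a count of orbits on cycles which is due to R.~A.~Parker (see \cite{Cameron}) and, in the setting of graphs, to Conway (see \cite{Biggs,MPW}). In the second part we identify the centres of the factors in a wreath product, as Neumann did, so that the evidence from different points is added up modulo a prime. Doing this at two primes lets us evaluate the polynomials of Barrington, Beigel and Rudich \cite{BBR}. The interplay of different primes has been used before to obtain conditional lower bounds for equations over a fixed soluble group \cite{IKKW}.

\section{The permutation groups}

Throughout, $\Omega$ is a set of size $n$, groups act on the right, and subgroups of $\Sym(\Omega)$ are specified by generators. All algorithms are deterministic. We use the following standard consequence of the method of Sims \cite{FHL,Seress}. Given $H\le \Sym(\Omega)$, a subset $\Delta$ of $\Omega$ and an injection $\pi:\Delta\rightarrow\Omega$, we can in polynomial time decide whether $\pi$ extends to an element of $H$, find such an element if there is one, and find generators for the pointwise stabilizer of $\Delta$ in $H$.

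For fixed positive integers $c$ and $t$, consider the following problems about a finite group $X$.

\medskip
\noindent $\Order(c)$. Given $H\le X$ and $\sigma\in X$, decide whether $\sigma H$ contains an element of order greater than $c$.

\smallskip
\noindent $\Avoid(t)$. Given $a,b_1,\dots,b_t\in X$, decide whether some $X$-conjugate of $a$ commutes with none of $b_1,\dots,b_t$.

\begin{lemma}\label{lem::easy}
For fixed $c$ and $t$, the problems $\Order(c)$ and $\Avoid(t)$ can be solved in polynomial time when $X\le \Sym(\Omega)$.
\end{lemma}

\begin{proof}
Each problem asks for an element $h$ of a given group $H$ with $w_1(h)\ne 1,\dots,w_r(h)\ne1$, where the $w_i$ are fixed words in $h$ and the given permutations. For $\Order(c)$ the words are $(\sigma h)^i$ with $1\le i\le c$. For $\Avoid(t)$ we take $H=X$ and the words $[a^h,b_j]$. Let $\ell$ be the total number of occurrences of $h^{\pm1}$ in the words.

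Suppose that $h$ is a solution, and choose for each $i$ a point $\omega_i$ moved by $w_i(h)$. To trace $\omega_i$ through $w_i(h)$, for all $i$, we need to know $h$ only on a set $\Delta$ of at most $\ell$ points. Hence every element of $H$ which agrees with $h$ on $\Delta$ is also a solution. There are at most $(n^2+1)^\ell$ partial injections of $\Omega$ with domain of size at most $\ell$. For each one which extends to an element of $H$, we find one extension and test it. If there is a solution, this finds one.
\end{proof}

The running time in Lemma~\ref{lem::easy} is exponential in the length of the words, and so the lemma does not compute the exponent. For that we work up to conjugacy.

Let $G\le\Sym(\Omega)$. A sequence $\gamma=(\omega_1,\dots,\omega_k)$ of $k\ge1$ distinct points is a \emph{path of length $k$} if there is $g\in G$ with $\omega_ig=\omega_{i+1}$ for $1\le i<k$. The path is \emph{closed} if $g$ can be chosen so that, in addition, $\omega_kg=\omega_1$. Thus the closed paths are the cycles of the elements of $G$, each with a chosen starting point. Conjugating $g$, we see that $G$ acts coordinatewise on the paths and on the closed paths. The stabilizer $G_\gamma$ is the pointwise stabilizer of $\{\omega_1,\dots,\omega_k\}$. Part (i) of the next lemma is Parker's lemma, and we include the proof.

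\begin{lemma}\label{lem::count}
The following hold.
\begin{enumerate}
\item $G$ has exactly $n$ orbits on closed paths.
\item For each $k$, $G$ has at most $n$ orbits on paths of length $k$.
\item If some element of $G$ has a cycle of length $k$, then at least $|G|/n$ elements do.
\end{enumerate}
\end{lemma}

\begin{proof}
To a pair $(g,\omega)\in G\times\Omega$ associate the cycle of $g$ starting at $\omega$. The elements $g$ which give a particular closed path $\gamma$ form a coset of $G_\gamma$. So the orbit of $\gamma$ accounts for exactly $|G:G_\gamma||G_\gamma|=|G|$ of the $n|G|$ pairs. This proves (i). It also proves (iii), because each $g$ occurs in only $n$ pairs. Every path is an initial segment of a closed path, and so (ii) follows from (i).
\end{proof}

The point of (ii) is that the orbits of paths can be explored one step at a time without their number ever becoming large. The corresponding tree of orbits for walks in a graph is studied in \cite{MPW}.

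\begin{proposition}\label{prop::cycles}
Given $G\le \Sym(\Omega)$, we can find in polynomial time a representative of each $G$-orbit of closed paths, together with an element of $G$ having it as a cycle.
\end{proposition}

\begin{proof}
For $k=1,\dots,n$ we construct a set $R_k$ containing exactly one member of each orbit of paths of length $k$. For $R_1$ we take representatives of the orbits of $G$ on $\Omega$.

Suppose that $R_k$ is known and let $\gamma=(\omega_1,\dots,\omega_k)\in R_k$. For each $\delta\in\Omega\setminus\{\omega_2,\dots,\omega_k\}$, test whether the injection
$$\omega_1\mapsto\omega_2,\quad\dots,\quad\omega_{k-1}\mapsto\omega_k,\quad\omega_k\mapsto\delta$$
extends to an element of $G$. The test succeeds for $\delta=\omega_1$ exactly when $\gamma$ is closed, and in that case we output $\gamma$ and an extension. Let $\Delta_\gamma$ be the set of $\delta\ne\omega_1$ for which it succeeds. These are the points $\delta$ for which $(\gamma,\delta)$ is a path, so $\Delta_\gamma$ is $G_\gamma$-invariant. Put $(\gamma,\delta)$ into $R_{k+1}$ for one $\delta$ from each $G_\gamma$-orbit on $\Delta_\gamma$.

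Every orbit of paths of length $k+1$ contains a path $(\gamma,\delta)$ for exactly one $\gamma\in R_k$. Moreover $(\gamma,\delta)$ and $(\gamma,\delta')$ are in the same $G$-orbit if and only if $\delta$ and $\delta'$ are in the same $G_\gamma$-orbit. Hence $R_{k+1}$ is as required. By Lemma~\ref{lem::count}(ii), $|R_k|\le n$ for all $k$. So we make at most $n^3$ extension tests and compute at most $n^2$ pointwise stabilizers.
\end{proof}

\begin{theorem}\label{thm::exponent}
Let $G\le\Sym(\Omega)$, and let $m>1$ be an integer with $t$ distinct prime divisors.
\begin{enumerate}
\item The exponent of $G$ can be computed in polynomial time.
\item In time polynomial in $n^t$ and the length of the input, we can find an element of $G$ of order $m$ or determine that there is none.
\item If there is such an element, then at least $|G|/n^t$ elements of $G$ have order divisible by $m$.
\end{enumerate}
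\end{theorem}

\begin{proof}
The exponent is the least common multiple of the lengths of the closed paths, so (i) follows from Proposition~\ref{prop::cycles}.

The cycle of $g$ through $(\omega_1,\dots,\omega_t)\in\Omega^t$ has as its length the least common multiple of the lengths of the cycles through the $\omega_i$. A prime power divides the order of $g$ if and only if it divides the length of some cycle of $g$ on $\Omega$. Therefore $m$ divides the order of $g$ if and only if $g$ has a cycle on $\Omega^t$ of length divisible by $m$. In this case a suitable power of $g$ has order $m$. Now (ii) and (iii) follow from Proposition~\ref{prop::cycles} and Lemma~\ref{lem::count}(iii) applied to $\Omega^t$.
\end{proof}

Taking $t=2$, we see that the prime graph of $G$ can be computed in polynomial time. For $m$ prime, the bound in (iii) is due to Isaacs, Kantor and Spaltenstein \cite{IKS}. The next lemma shows that neither the restriction to permutation groups nor the dependence on $t$ is likely to be removable.

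\begin{lemma}\label{lem::limits}
The following hold.
\begin{enumerate}
\item It is NP-hard to compute the exponent of a group generated by given unitriangular matrices over $\FF_3$.
\item Deciding whether a permutation group has an element of order $m$ is NP-hard, and it is W[1]-hard with the number of prime divisors of $m$ as parameter.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take a graph on $\{1,\dots,k\}$ with edges $\{u_i,v_i\}$, $1\le i\le s$. By repeating edges we may suppose that $s$ is a power of $3$. For $x\in\FF_3^k$ put $\theta(x)=(x_{u_i}-x_{v_i})_{1\le i\le s}$. Choose unitriangular matrices of size $s+1$ whose superdiagonals are the images under $\theta$ of a basis of $\FF_3^k$. In the group which they generate, the superdiagonals are precisely the vectors $\theta(x)$. We have $g^s=1+(g-1)^s$, and the only entry of $(g-1)^s$ which can be non-zero is the product of the superdiagonal entries of $g$. So the exponent exceeds $s$ if and only if the graph is $3$-colourable.

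For (ii), we reduce from the problem of finding a $k$-clique in a graph on $\{0,\dots,N-1\}$ with $2\le k\le N$, which is NP-hard and W[1]-hard \cite{DF}. Choose a prime $r$ with $N^2<r\le 2N^2$, and set $A=\ZZ/r^2\ZZ\times(\ZZ/r\ZZ)^k$, with coordinates $x_0,\dots,x_k$. For $1\le i\le k$ and for $1\le i<j\le k$, define sets of homomorphisms from $A$ to $\FF_r$ by
\begin{eqnarray*}
\Lambda_i&=&\{x_i-ax_0\mid 0\le a<N\},\\
\Lambda_{ij}&=&\{x_i+Nx_j-(a+Nb)x_0\mid a\text{ is adjacent to }b\}.
\end{eqnarray*}
Attach to these sets $\Lambda$ distinct primes $p_\Lambda$, using the smallest primes other than $r$. For $\lambda\in\Lambda$, let $V_\lambda$ be the space of vectors in $\FF_{p_\Lambda}^r$ with sum zero, on which $x\in A$ acts as the cyclic shift by $\lambda(x)$. Then $x$ fixes a non-zero vector of $V_\lambda$ if and only if $\lambda(x)=0$. The group $G=(\prod V_\lambda)\rtimes A$ has a faithful action of polynomial degree, using $p_\Lambda r$ points for each $V_\lambda$ and $r^2+kr$ points for $A$.

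Let $m=r^2\prod p_\Lambda$, which has $1+k(k+1)/2$ prime divisors. By Sylow's theorem, $G$ has an element of order $m$ if and only if some $x\in A$ with $x_0\not\equiv0\pmod r$ is annihilated by a member of every $\Lambda$. The sets $\Lambda_i$ say that $x_i\equiv a_ix_0 \pmod r$ for vertices $a_i$. As $r>N^2$, the set $\Lambda_{ij}$ then says that $a_i$ and $a_j$ are adjacent. So such an $x$ exists if and only if there is a $k$-clique.
\end{proof}

\section{The quotient groups}

A quotient group $X=G/K$ is specified by generators for $G\le\Sym(\Omega)$ and for a normal subgroup $K$. Its elements are specified by coset representatives. Since membership of $K$ can be tested in polynomial time, $\Order(c)$ and $\Avoid(t)$ lie in NP for such groups.

The \emph{exponential time hypothesis} asserts that, for some $\epsilon>0$, the satisfiability of $3$-CNF formulas in $k$ variables cannot be decided in time $O(2^{\epsilon k})$. By the sparsification lemma \cite{IPZ}, it implies that satisfiability cannot be decided in time $2^{o(s)}$, where $s$ is the number of clauses.

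Fix $t\ge2$, let $\mathcal P$ be the set of the first $t$ odd primes, and put $M=\prod_{p\in\mathcal P}p^2$. Take a $3$-CNF formula with $s\ge 2$ clauses in $k$ variables, each of which occurs. We regard $E=\FF_2^k$ as the set of assignments. For a set $I$ of clauses, let $E_I$ be the group of assignments to the variables occurring in $I$, and write $x\mapsto x_I$ for the restriction map from $E$ to $E_I$. For $y\in E_I$ define
$$\psi_I(y)=\begin{cases}(-1)^{|I|}&\text{if every clause in $I$ is false at $y$,}\\ 0&\text{otherwise.}\end{cases}$$
For $p\in\mathcal P$, let $q_p$ be the least power of $p$ which exceeds $s^{1/t}$, so that $3\le q_p\le ps^{1/t}$. Let $\mathcal I_p$ consist of the sets of fewer than $q_p$ clauses, and set
$$f_p(x)=\sum_{I\in\mathcal I_p}\psi_I(x_I)\qquad (x\in E).$$
The next lemma is the construction of \cite{BBR}.

\begin{lemma}\label{lem::poly}
An assignment $x\in E$ satisfies the formula if and only if $f_p(x)\not\equiv0\pmod p$ for every $p\in\mathcal P$.
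\end{lemma}

\begin{proof}
Let $\nu$ be the number of clauses which are false at $x$. Then
$$f_p(x)=\sum_{i=0}^{q_p-1}(-1)^i\binom{\nu}{i}.$$
If $\nu=0$, this is $1$. If $\nu>0$, it is $\binom{\nu-1}{q_p-1}$, which by Lucas' theorem is prime to $p$ only if $q_p$ divides $\nu$. This cannot happen for every $p\in\mathcal P$, because $0<\nu\le s<\prod_{p\in\mathcal P}q_p$.
\end{proof}

We now build a group in which these sums are evaluated. For $p\in\mathcal P$, let $B$ be the additive group of $\FF_p[T]/(T^p)$ and let $u$ act on $B$ as multiplication by $1+T$. Then $W_p=B\rtimes\langle u\rangle$ is the wreath product $C_p\wr C_p$, and it acts faithfully on $p^2$ points. We write $W_p$ multiplicatively, and let $z$ and $d$ be the elements $T^{p-1}$ and $T^{p-2}$ of $B$. The subgroup $Z_p=\langle z\rangle$ is central of order $p$. For $b\in B$, define $\alpha(bu^i)=i$ and let $\tau(bu^i)$ be the constant term of $b$. Then $(\alpha,\tau)$ is a homomorphism from $W_p$ onto $\FF_p^2$.

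\begin{lemma}\label{lem::wreath}
Let $w\in W_p$. Then
\begin{enumerate}
\item $w^p=1$ if $\alpha(w)=0$, and $w^p=z^{\tau(w)}$ otherwise; and
\item $[d,w]=z^{\alpha(w)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=bu^i$. If $i=0$, then $w\in B$ and $w^p=1$. Otherwise $w^p$ is the element $b\sum_{l=0}^{p-1}(1+T)^l=bT^{p-1}$ of $B$. This gives (i). Part (ii) holds because $T^{p-2}(1+T)^i=T^{p-2}+iT^{p-1}$.
\end{proof}

Let $Y_p$ be the disjoint union of the sets $E_I$ for $I\in\mathcal I_p$, with $x\in E$ acting on $E_I$ as translation by $x_I$. This action is faithful, as $\mathcal I_p$ contains all the singletons. Let $D_p$ be the group of all functions from $Y_p$ to $W_p$. So $E$ acts on $D_p$ by
$$w^x(y)=w(y+x_I)\qquad(y\in E_I).$$
The functions with values in $Z_p$ form a central subgroup $U_p$ of $D_p$. Set
\begin{eqnarray*}
K_p&=&\Big\{w\in U_p\;\Big|\; \prod_{y\in Y_p}w(y)=1\Big\},\\
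G&=&\Big(\prod_{p\in\mathcal P}D_p\Big)\rtimes E,\text{ and}\\
K&=&\prod_{p\in\mathcal P}K_p.
\end{eqnarray*}
Then $G$ is soluble and $K$ is normal in $G$. We use bars for images in $\overline G=G/K$. The group $\overline{U_p}$ has order $p$. It has a generator $\zeta_p$ such that a function with values $z^{e(y)}$ has image $\zeta_p^{\sum e(y)}$.

The imprimitive actions of the wreath products $D_p\rtimes E$ give a faithful action of $G$ of degree $n=\sum_{p\in\mathcal P}p^2|Y_p|$. Since
$$s\le |Y_p|\le\sum_{i<q_p}\binom si8^i\le(8s+1)^{q_p},$$
we have
\begin{equation}\label{eq::size}
\log n=O(s^{1/t}\log s),
\end{equation}
where the implied constant depends only on $t$.

Next we define $\sigma_p,a_p,b_p\in D_p$ by giving their values on each $E_I$. Choose $\sigma_p(y)$ so that
$$\big(\alpha(\sigma_p(y)),\tau(\sigma_p(y))\big)=\begin{cases}(1,\psi_I(0))&\text{if }y=0,\\ (0,\psi_I(y)-\psi_I(0))&\text{if }y\ne0.\end{cases}$$
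Let $a_p(0)=d$, let $a_p(y)=1$ for $y\ne0$, and let $b_p(y)=u^{\psi_I(y)}$ for all $y$. Finally put $\sigma=\prod_{p\in\mathcal P}\sigma_p$ and $a=\prod_{p\in\mathcal P}a_p$. All of these elements, and generators for $G$, $K$ and $E$, can be written down in time polynomial in $n$.

\begin{lemma}\label{lem::order}
Let $x\in E$. If $x$ satisfies the formula, then $\overline{\sigma x}$ has order at least $M$. Otherwise it has order at most $2M/3$.
\end{lemma}

\begin{proof}
As $x^2=1$, we have $(\sigma x)^2=\prod_{p\in\mathcal P}w_p$ where $w_p=\sigma_p\sigma_p^x\in D_p$. Fix $p$ and $I\in\mathcal I_p$. For $y\in E_I$,
$$w_p(y)=\sigma_p(y)\sigma_p(y+x_I).$$
Suppose that $x_I=0$. Since $p$ is odd, $\alpha(w_p(y))\ne0$ precisely when $y=0$, and $\tau(w_p(0))=2\psi_I(0)$. Suppose that $x_I\ne0$. Then $\alpha(w_p(y))\ne0$ precisely when $y\in\{0,x_I\}$, and at both of these points $\tau(w_p(y))=\psi_I(x_I)$. By Lemma~\ref{lem::wreath}(i), $w_p^p\in U_p$ and, in either case,
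$$\prod_{y\in E_I}w_p(y)^p=z^{2\psi_I(x_I)}.$$
Taking the product over $I\in\mathcal I_p$ gives $\overline{w_p}^{\,p}=\zeta_p^{2f_p(x)}$. Thus $\overline{w_p}$ has order $p^2$ if $f_p(x)\not\equiv0\pmod p$, and order at most $p$ otherwise.

The elements $\overline{w_p}$ commute and have coprime orders. So Lemma~\ref{lem::poly} shows that $(\overline{\sigma x})^2$ has order $M$ if $x$ satisfies the formula, and order at most $M/3$ if it does not. The result follows.
\end{proof}

\begin{lemma}\label{lem::avoid}
Let $g=wx\in G$ with $w\in\prod_{p\in\mathcal P}D_p$ and $x\in E$. Then $\overline{a^g}$ commutes with none of the elements $\overline{b_p}$, $p\in\mathcal P$, if and only if $x$ satisfies the formula.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem::wreath}(ii), $a^w$ is congruent to $a$ modulo $\prod_{p\in\mathcal P}U_p$. This subgroup is normal in $G$ and centralizes each $b_p$. Hence $[a^g,b_p]=[a^x,b_p]=[a_p^x,b_p]$. On $E_I$, the function $a_p^x$ takes the value $d$ at $x_I$ and is trivial elsewhere. Using Lemma~\ref{lem::wreath}(ii) again, $[a_p^x,b_p]$ takes the value $z^{\psi_I(x_I)}$ at $x_I$ and is trivial elsewhere on $E_I$. Therefore
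$$\overline{[a^g,b_p]}=\zeta_p^{f_p(x)},$$
and Lemma~\ref{lem::poly} completes the proof.
\end{proof}

We can now collect the conclusions about the quotient group thesis.

\begin{theorem}\label{thm::quotient}
For all fixed $c$ and $t$, the problems $\Order(c)$ and $\Avoid(t)$ can be solved in polynomial time for permutation groups. For quotients of soluble permutation groups the following hold.
\begin{enumerate}
\item If the exponential time hypothesis is true, then neither $\Order(150)$ nor $\Avoid(2)$ can be solved in polynomial time, or even in time $L^{o(\log L/(\log\log L)^2)}$ on inputs of length $L$.
\item If $\Order(c)$ can be solved in polynomial time for every $c$, or $\Avoid(t)$ for every $t$, then for each $\epsilon>0$ every problem in NP can be solved in time $O(2^{L^\epsilon})$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement is Lemma~\ref{lem::easy}. By Lemma~\ref{lem::order}, the formula is satisfiable if and only if $\Order(2M/3)$ has a positive answer for the coset $\overline\sigma\,\overline E$ in $\overline G$. By Lemma~\ref{lem::avoid}, it is satisfiable if and only if $\Avoid(t)$ has a positive answer for $\overline a$ and the $\overline{b_p}$. By (\ref{eq::size}), both instances are constructed in time $2^{O(s^{1/t}\log s)}$, and this also bounds their length $L$.

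For $t=2$ we have $M=225$, so $2M/3=150$. Furthermore $\log L=O(\sqrt s\log s)$, whence $(\log L/\log\log L)^2=O(s)$. An algorithm as in (i) would therefore decide satisfiability in time $2^{o(s)}$. This proves (i).

Under either assumption in (ii), satisfiability of $3$-CNF formulas can be decided in time $2^{O(s^{1/t}\log s)}$ for every $t$. Every problem in NP reduces to this one in polynomial time, and so (ii) follows by taking $t$ large.
\end{proof}

Two centralizers are needed in Theorem~\ref{thm::quotient}(i): the problem $\Avoid(1)$ only asks whether $b_1$ fails to centralize the normal closure of $a$, and this can be decided in polynomial time in any quotient group. We do not know whether the exponent of a quotient group can be computed in polynomial time.

\end{document}
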